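# A short proof of the Hairer–Shen theorem on the dynamical sine-Gordon model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof that the renormalised sine-Gordon dynamics on the two-dimensional torus converges for $\beta^2<16\pi/3$, to a limit that depends neither on the mollifier nor on the higher harmonics of the nonlinearity. We treat the equation as a rough equation in time alone, with values in the continuous functions. Its Hölder exponent is $1-\beta^2/8\pi$, which exceeds $1/3$ exactly when $\beta^2<16\pi/3$. Moments of all orders follow from Itô's formula and a two-point Gaussian computation. The convergence obtained is global in time and holds in every $L^p$.

## 1. Introduction

Let $\xi$ be space-time white noise on $\mathbb R\times\mathbb T^2$, where $\mathbb T^2=\mathbb R^2/\mathbb Z^2$. A *mollifier* is a smooth compactly supported function $\rho$ on $\mathbb R\times\mathbb R^2$ with integral $1$. No sign or symmetry is assumed. Put $\rho_\varepsilon(t,x)=\varepsilon^{-4}\rho(t/\varepsilon^2,x/\varepsilon)$ and $\xi_\varepsilon=\rho_\varepsilon*\xi$, and consider

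$$
\partial_tu_\varepsilon=\tfrac12\Delta u_\varepsilon+c_\varepsilon F(u_\varepsilon)+\xi_\varepsilon,\qquad u_\varepsilon(0)=u^0,
$$

$$
F(u)=\sum_{k=1}^Z\zeta_k\sin(k\beta u+\theta_k),\qquad c_\varepsilon=C_\rho\,\varepsilon^{-\beta^2/4\pi}.
$$

Write $P_t=e^{t\Delta/2}$ and $\mathcal C^\eta=B^\eta_{\infty,\infty}(\mathbb T^2)$.

**Theorem 1.** *Let $0<\beta^2<16\pi/3$, $\eta\in[-1,0)$ and $u^0\in\mathcal C^\eta$. There are a constant $C_\rho>0$, depending only on $\beta$ and $\rho$, and a process $u$ with $u-P_\cdot u^0\in C([0,\infty);\mathcal C^\eta)$, such that*

$$
\lim_{\varepsilon\to0}\mathbf E\sup_{t\le T}\|u_\varepsilon(t)-u(t)\|_{\mathcal C^\eta}^p=0\qquad\text{for all }T,p\in[1,\infty).
$$

*The process $u$ depends neither on $\rho$ nor on $\zeta_k,\theta_k$ for $k\ge2$.*

This contains the main theorem of Hairer and Shen [HS, Theorem 1.1]. That theorem assumes $\eta>-1/3$ and gives convergence in probability up to a blow-up time, which here is infinite. Continuity of $u$ itself at $t=0$, like that of $u_\varepsilon$, requires the usual convention that $u^0$ lies in the closure of the smooth functions in $\mathcal C^\eta$.

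### Previous results

For $\beta^2\ge4\pi$, the proof in [HS] uses regularity structures [H]. The model is constructed by writing its moments as Coulomb gas integrals with arbitrarily many charges. These are bounded by a hierarchical pairing of charges, an expansion in quadrupoles, and several graph reductions.

Chandra, Hairer and Shen [CHS] treat the pure sine nonlinearity for all $\beta^2<8\pi$, using a multiscale expansion of the moments of general trees. Global bounds were proved slightly above $4\pi$ by Chandra, de Lima Feltes and Weber [CFW], below $6\pi$ by Bringmann and Cao [BC], and in the whole subcritical range by Esquivel and Schwarzfischer [ES]. These works build on the stochastic estimates of [HS] or [CHS]. I know of no earlier proof for $\beta^2\ge4\pi$ that avoids those estimates.

### What is new

The contribution is the proof. The range of $\beta$ and global existence are already known.

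* **Only two charges are ever considered.** Itô's formula reduces moments of every order to the two-point estimate of Lemma 3. This replaces Sections 3–5 of [HS]. Higher harmonics need no separate argument.
* **No solution theory for singular equations is used.** The nonlinear part of the solution is estimated in the supremum norm by one dyadic recursion, Lemma 6. There are no models, paraproducts or spaces of controlled distributions.
* **There is no localisation or restarting.** Lemma 6, applied twice, gives first a global bound and then convergence.

The recursion follows Davie's approach to rough differential equations [D], in the semigroup setting of Gubinelli and Tindel [GT]. Freezing the solution at the left end of an interval and conditioning on the past comes from stochastic sewing [L, ABLM]. Martingales in the scale parameter were used for the static model by Lacoin, Rhodes and Vargas [LRV] and by Bonnefont, Rajamäki and Vargas [BRV]. Two observations are due to Bringmann and Cao [BC]: phases independent of the noise cost nothing in stochastic estimates, and the two neutral dipoles combine into a sine that is sublinear in the phase.

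### Conventions

Fix $T$ and put

$$
b=\frac{\beta^2}{8\pi}\in\big(0,\tfrac23\big),\qquad \kappa=\frac13-\frac b2\in\big(0,\tfrac13\big),\qquad\text{so that}\quad 1-b-\kappa=\tfrac13+\kappa .
$$

We write $\|\cdot\|$ for the norm of $C(\mathbb T^2)$, $\|\cdot\|_{L^q}$ for spatial Lebesgue norms, and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, with $p\ge2$. We work on the canonical space of $\xi$, with its time filtration $\mathcal F_r$, and set $\mathbf E_r=\mathbf E[\,\cdot\,|\mathcal F_r]$. Implicit constants may depend on $\beta,T,p,u^0,\rho,F$, but never on $\varepsilon\in(0,1]$.

Let $G_t$ be the kernel of $P_t$. We use the following standard bounds, valid for bounded $t>0$ and $1\le q\le\infty$:

$$
\begin{gathered}
\|\partial_t^i\nabla^jG_t\|_{L^q}\lesssim t^{\frac1q-1-i-\frac j2},\qquad
\|(1-\Delta)^\kappa G_t\|_{L^q}\lesssim t^{\frac1q-1-\kappa},\\
0\le G_t\le G_t(0)=\frac1{2\pi t}+O(1),\qquad
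\|\partial_t^i\nabla^jP_tu^0\|\lesssim t^{-\frac12-i-\frac j2}.
\end{gathered}\tag{1}
$$

The other tools are Sobolev embedding, Itô's formula, the stochastic Fubini theorem and the Burkholder–Davis–Gundy (BDG) inequality.

## 2. Reductions

Following Da Prato and Debussche [DD], write $u_\varepsilon=X_\varepsilon+v_\varepsilon$, where

$$
X_\varepsilon(t)=P_tu^0+\int_0^tP_{t-s}\xi_\varepsilon(s)\,ds,\qquad
v_\varepsilon(t)=c_\varepsilon\int_0^tP_{t-s}F\big(X_\varepsilon(s)+v_\varepsilon(s)\big)\,ds. \tag{2}
$$

Since $F$ is bounded and Lipschitz, the second equation has a unique solution in $C([0,T]\times\mathbb T^2)$.

Call $\rho$ *causal* if it is supported in $\{t\ge0\}$. Then $X_\varepsilon$ and $v_\varepsilon$ are adapted. For causal $\rho$, let $\mathsf k(t)=\int_0^te^{(t-s)\Delta/2}\rho(s)\,ds$, computed on $\mathbb R^2$, and define

$$
\gamma_\rho=\int_0^\infty\Big(\|\mathsf k(t)\|^2_{L^2(\mathbb R^2)}-\frac1{4\pi(1+t)}\Big)dt,\qquad C_\rho=e^{\beta^2\gamma_\rho/2}. \tag{3}
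$$

The proof of Lemma 3 shows that this integral converges. Sections 3–5 prove the following statement.

**Theorem 2.** *Let $v$ and $\tilde v$ be given by (2) with data $(\varepsilon,\rho,F)$ and $(\tilde\varepsilon,\tilde\rho,\tilde F)$. Suppose that $\rho,\tilde\rho$ are causal and that $F,\tilde F$ have the same $\beta,\zeta_1,\theta_1$. Then $\sup_{t\le T}\|v(t)-\tilde v(t)\|\to0$ in every $L^p(\Omega)$ as $\varepsilon,\tilde\varepsilon\to0$.*

**Proof of Theorem 1 from Theorem 2.** For causal $\rho$, the family $v_\varepsilon$ is Cauchy in $\mathbb L=L^p(\Omega;C([0,T]\times\mathbb T^2))$. Its limit $v$ is independent of $\rho$ and of the higher harmonics.

For general $\rho$, fix $L$ such that $\rho^+=\rho(\cdot-L,\cdot)$ is causal, and set $C_\rho=C_{\rho^+}$. Let $\vartheta_h\xi=\xi(\cdot+h,\cdot)$. Then $v_\varepsilon^\rho=v_\varepsilon^{\rho^+}\circ\vartheta_{L\varepsilon^2}$. Composition with $\vartheta_h$ is an isometry of $\mathbb L$. It is strongly continuous in $h$, as one checks on the dense set of bounded continuous functions of finitely many variables $\xi(f)$. Hence

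$$
\|v^\rho_\varepsilon-v\|_{\mathbb L}\le\|v_\varepsilon^{\rho^+}-v\|_{\mathbb L}+\|v\circ\vartheta_{L\varepsilon^2}-v\|_{\mathbb L}\to0 .
$$

It remains to recall why the linear part converges. Define $X$ as in (2) with $\xi$ in place of $\xi_\varepsilon$. Put $\Phi=(1-\Delta)^{\eta/2}(X-P_\cdot u^0)$, and define $\Phi_\varepsilon$ likewise. By Fourier series,

$$
\mathbf E|\Phi(t,x)-\Phi(t',x')|^2\lesssim\big(|t-t'|^{1/2}+|x-x'|\big)^{|\eta|}.
$$

Each value or increment of $\Phi$ is $\xi(f)$ for some $f\in L^2$. The corresponding quantity for $\Phi_\varepsilon$ is $\xi(f_\varepsilon)$, where $f_\varepsilon=f*\rho_\varepsilon(-\cdot)$. We have $f_\varepsilon\to f$ in $L^2$ and $\|f_\varepsilon\|_{L^2}\le\|\rho\|_{L^1}\|f\|_{L^2}$. By Gaussianity and dominated convergence, $\Phi_\varepsilon\to\Phi$ in $L^p(\Omega;W^{\nu,p}([0,T]\times\mathbb T^2))$ for $0<\nu<|\eta|/4$. Taking $p$ large gives convergence in $\mathbb L$. Since $(1-\Delta)^{-\eta/2}$ maps $C(\mathbb T^2)$ boundedly into $\mathcal C^\eta$, Theorem 1 holds with $u=X+v$. ∎

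From now on $\rho$ is supported in $\{0\le t\le L\}$, and we write $X,v$ for $X_\varepsilon,v_\varepsilon$. A tilde marks objects built from the second set of data.

## 3. A two-point Gaussian computation

Regard $\rho_\varepsilon$ as periodised in space. We have

$$
X(t,x)=P_tu^0(x)+\iint K_r(t,x-y)\,\xi(dr,dy),\qquad K_r(t)=\int_0^tP_{t-s}\rho_\varepsilon(s-r)\,ds .
$$

The kernel $K_r(t)$ vanishes unless $-L\varepsilon^2<r<t$. For $r\ge0$ it equals $K(t-r)$, where $K=K_0$. For $i+j\le1$ and $r<t$,

$$
\|\partial_t^i\nabla^jK_r(t)\|_{L^q}\lesssim(t-r+\varepsilon^2)^{\frac1q-1-i-\frac j2},\qquad
\|K(t)-G_{t+\varepsilon^2}\|_{L^q}\lesssim\varepsilon\,(t+\varepsilon^2)^{\frac1q-\frac32}. \tag{4}
$$

To check (4) when $t-r\le2L\varepsilon^2$, put the spatial derivatives on $\rho_\varepsilon$ and use $\partial_tK_r=\frac12\Delta K_r+\rho_\varepsilon(t-r)$. When $t-r>2L\varepsilon^2$, write

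$$
K_r(t)=\iint_{s>-r}G_{t-r-s}(\cdot-y)\,\rho_\varepsilon(s,y)\,ds\,dy .
$$

Here $s\le(t-r)/2$ and $|y|\lesssim\varepsilon$, so (4) follows from (1), the mean value theorem and $\int\rho=1$.

Write $F(u)=\sum_{0<|k|\le Z}a_ke^{\mathrm ik\beta u}$ with $a_{-k}=\bar a_k$, and put

$$
\Psi_k=c_\varepsilon a_ke^{\mathrm ik\beta X}.
$$

For points $z_i=(t_i,x_i)$ and a conditioning time $r$ with $0\le r<t_2<t_1\le T$, we always write

$$
\delta=t_1-t_2,\qquad\tau=t_2-r .
$$

**Lemma 3.** *(a) We have the deterministic bounds*

$$
|\mathbf E_r\Psi_l(z_2)|\lesssim\tau^{-b},\qquad
\big|\mathbf E_r[\Psi_k(z_1)\Psi_l(z_2)]\big|\lesssim
\begin{cases}(\delta\tau)^{-b},&k+l\ne0,\\ (\delta\tau)^{-b}(1+\tau/\delta)^b,&k+l=0.\end{cases}
$$

*(b) For fixed $r,z_1,z_2$, both conditional expectations converge in every $L^p(\Omega)$ as $\varepsilon\to0$. The limits depend neither on $\rho$ nor on the coefficients $a_k$ with $|k|\ge2$.*

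**Proof.** For any real linear combination $S$ of values of $X$,

$$
\mathbf E_re^{\mathrm i\beta S}=\exp\big(\mathrm i\beta\,\mathbf E_rS-\tfrac12\beta^2\operatorname{Var}_rS\big), \tag{5}
$$

and the conditional variance $\operatorname{Var}_rS$ is deterministic. The conditional covariance of $X(z_1)$ and $X(z_2)$ is

$$
Q=\int_0^\tau\big\langle K(t+\delta,x_1-\cdot),K(t,x_2-\cdot)\big\rangle\,dt .
$$

By (4) with $q=2$, the integrand equals

$$
G_{\delta+2t+2\varepsilon^2}(x_1-x_2)+O\big(\varepsilon(t+\varepsilon^2)^{-1}(t+\delta+\varepsilon^2)^{-1/2}\big). \tag{6}
$$

The integral of the error is $O(1)$, and it tends to zero if $\delta>0$ is fixed. The same formulas with $z_1=z_2$ give the variance $\sigma(\tau)=\operatorname{Var}_rX(z_2)$.

(a) Put $\ell(t)=\frac1{4\pi}\log(1+t/\varepsilon^2)$ and $J=\ell(\delta+\tau)-\ell(\delta)$. Then

$$
c_\varepsilon e^{-\beta^2\ell(t)/2}=C_\rho(t+\varepsilon^2)^{-b},\qquad 0\le J\le\ell(\tau),\qquad e^{\beta^2J/2}\le(1+\tau/\delta)^b. \tag{7}
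$$

By (1) and (6), $\sigma=\ell+O(1)$, which gives the first bound. They also show that $Q=\lambda J+O(1)$ for some $\lambda\in[0,1]$. So for $S=kX(z_1)+lX(z_2)$,

$$
\operatorname{Var}_rS=k^2\ell(\delta)+l^2\big(\ell(\tau)-J\big)+\big[\lambda(k+l)^2+(1-\lambda)(k^2+l^2)\big]J+O(1).
$$

The square bracket is nonnegative, and it is at least $1$ if $k+l\ne0$. Hence

$$
\operatorname{Var}_rS\ge\ell(\delta)+\ell(\tau)-J\,\mathbf 1_{k+l=0}-O(1),
$$

and the second bound follows from (5) and (7).

(b) For $z_1=z_2$, substitute $t\to\varepsilon^2t$ in the integral of the error in (6). The new integrand is

$$
\varepsilon^2\|K(\varepsilon^2t)\|_{L^2}^2-\varepsilon^2G_{2\varepsilon^2(1+t)}(0)=O\big((1+t)^{-3/2}\big).
$$

It converges pointwise to the integrand in (3), because $K(\varepsilon^2t)$ is the periodisation of the Schwartz function $\varepsilon^{-2}\mathsf k(t,\cdot/\varepsilon)$. By dominated convergence,

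$$
\sigma(\tau)-\ell(\tau)\to\gamma_\rho+\int_0^\tau\Big(G_{2t}(0)-\frac1{4\pi t}\Big)dt .
$$

By (7) and the choice of $C_\rho$, the factor $c_\varepsilon e^{-l^2\beta^2\sigma(\tau)/2}$ has a limit independent of $\rho$ if $|l|=1$. It tends to zero if $|l|\ge2$.

By (4), $\mathbf E_rX(z_i)$ converges in $L^2(\Omega)$, and by (6), $Q$ converges. Both limits are independent of $\rho$. The claim now follows from (5), which in particular gives

$$
\mathbf E_r[\Psi_k(z_1)\Psi_l(z_2)]=e^{-kl\beta^2Q}\,\mathbf E_r\Psi_k(z_1)\,\mathbf E_r\Psi_l(z_2). \qquad∎
$$

In the *neutral* case $k+l=0$, the bound in (a) behaves like $\delta^{-2b}$, which is not integrable when $\beta^2\ge4\pi$. It will always come with an increment controlled by

$$
d=1\wedge\big(|x_1-x_2|\,\tau^{-1/2}+\delta/\tau\big).
$$

**Lemma 4.** *For $h\in C(\mathbb T^2)$,*

1. $\|K_r(t_1,x_1-\cdot)-K_r(t_2,x_2-\cdot)\|_{L^1}\lesssim d$;
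2. $|P_{t_1-r}h(x_1)-P_{t_2-r}h(x_2)|\lesssim d\,\|h\|$;
3. $\big\|\,1\wedge|\mathbf E_r(X(z_1)-X(z_2))|\,\big\|_p\lesssim t_2^{-1/2}\,d$;
4. $\int G_\delta(x_1-x_2)\,d^{2/3}\,dx_2\lesssim(1+\tau/\delta)^{-1/3}$.

**Proof.** Items 1 and 2 follow from (4), (1) and the mean value theorem.

For item 3, let $i+j=1$ and $t\ge t_2$. The Gaussian variable $\partial_t^i\nabla^j\mathbf E_rX(t,x)$ has mean $O(t_2^{-1/2}\tau^{-i-j/2})$ by (1). By (4), its variance is at most a constant times $\int_{-\infty}^r(t-r')^{-1-2i-j}dr'\lesssim\tau^{-2i-j}$. Integrate these derivatives along a path from $z_2$ to $z_1$.

Item 4 is trivial if $\delta\ge\tau$. Otherwise $\int G_\delta(x_1-x_2)\,d\;dx_2\lesssim(\delta/\tau)^{1/2}$, and we apply Jensen's inequality. ∎

The product of the neutral bound in Lemma 3 and the gain in item 4 is at most

$$
\Gamma=(\delta\tau)^{-b}(1+\tau/\delta)^{1/3}.
$$

The non-neutral bound is also at most $\Gamma$. Since $b+\frac13<1$, a Beta integral gives

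$$
\int_r^{t_1}\Gamma\,\tau^{-\nu}\,dt_2\lesssim(t_1-r)^{1-2b-\nu},\qquad\nu\in\{0,\tfrac13\}. \tag{8}
$$

## 4. The first two Picard iterates

Fix $I=[s,t]\subset[0,T]$. For $\phi\in C(\mathbb T^2)$ write $\hat\phi(r)=P_{r-s}\phi$, and define

$$
\begin{aligned}
A_I(\phi)&=c_\varepsilon\int_s^tP_{t-t_1}F\big((X+\hat\phi)(t_1)\big)\,dt_1,\\
B_I(\phi)&=c_\varepsilon\int_s^tP_{t-t_1}\Big[F'\big((X+\hat\phi)(t_1)\big)\,A_{[s,t_1]}(\phi)\Big]dt_1 .
\end{aligned}
$$

These are smooth random maps of $C(\mathbb T^2)$ into itself. We write $D^jA_I(\phi)\mathbf h$ for the $j$-th derivative in the directions $\mathbf h=(h_1,\dots,h_j)$. We need bounds only at arguments known at time $s$, so no supremum over $\phi$ is taken inside an expectation.

**Proposition 5.** *Let $0\le j\le3$. Let $\phi,h_1,\dots,h_j$ be $\mathcal F_s$-measurable elements of $C(\mathbb T^2)$ with $\|h_i\|\le1$. Put $w=(1+\|\phi\|)^{2/3}$ if $j=0$, and $w=1$ otherwise. Then, uniformly in $I,\phi,\mathbf h$,*

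$$
\big\|\,\|D^jA_I(\phi)\mathbf h\|\,\big\|_p\lesssim|I|^{1-b-\kappa},\qquad
\big\|\,w^{-1}\|D^jB_I(\phi)\mathbf h\|\,\big\|_p\lesssim t^{-1/3}|I|^{2-2b-\kappa}.
$$

*For fixed $I$, the same norms with $A_I-\tilde A_I$ and $B_I-\tilde B_I$ in place of $A_I$ and $B_I$ tend to zero as $\varepsilon,\tilde\varepsilon\to0$, uniformly in $\phi,\mathbf h$.*

**Proof.** We may assume $p>1/\kappa$, so that $\|h\|\lesssim\|(1-\Delta)^\kappa h\|_{L^p}$ by Sobolev embedding. It therefore suffices to apply $(1-\Delta)^\kappa$ and to estimate the value at a point $x$, uniformly in $x$.

Put $f(z_1)=\big((1-\Delta)^\kappa G_{t-t_1}\big)(x-x_1)$. By (1),

$$
\|f(t_1)\|_{L^1}\lesssim(t-t_1)^{-\kappa},\qquad\|f(t_1)\|_{L^2}\lesssim(t-t_1)^{-1/2-\kappa}. \tag{9}
$$

The two values to be estimated are $\sum_kY_k$ and $\sum_{k,l}Y_{kl}$, where

$$
\begin{aligned}
Y_k&=\int_{s<t_1<t}f(z_1)\,\psi_k\,\Psi_k(z_1)\,dz_1,\\
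Y_{kl}&=\iint_{s<t_2<t_1<t}f(z_1)\,G_\delta(x_1-x_2)\,\psi_{kl}\,\Psi_k(z_1)\Psi_l(z_2)\,dz_1\,dz_2,
\end{aligned}
$$

and

$$
\psi_k=e^{\mathrm ik\beta\hat\phi(z_1)}\prod_{i=1}^j\mathrm ik\beta\,\hat h_i(z_1),\qquad
\psi_{kl}=\mathrm ik\beta\,e^{\mathrm i\beta(k\hat\phi(z_1)+l\hat\phi(z_2))}\prod_{i=1}^j\mathrm i\beta\big(k\hat h_i(z_1)+l\hat h_i(z_2)\big).
$$

The coefficients $\psi$ are $\mathcal F_s$-measurable and bounded by a deterministic constant.

**Step 1: martingale representation.** Let $Y$ be $Y_k$ or $Y_{kl}$, and let $\Pi$ be $\Psi_k(z_1)$ or $\Psi_k(z_1)\Psi_l(z_2)$ accordingly. By (5) and Itô's formula, the martingale $r\mapsto\mathbf E_r\Pi$ has differential $\mathrm i\beta\,\mathbf E_r\Pi\int g_r(y)\,\xi(dr,dy)$, where

$$
g_r(y)=kK_r(t_1,x_1-y)\quad\text{or}\quad g_r(y)=kK_r(t_1,x_1-y)+lK_r(t_2,x_2-y).
$$

Let $Y'(r,y)$ be the integral defining $Y$, with $\Pi$ replaced by $g_r(y)\mathbf E_r\Pi$. For fixed $\varepsilon$ this factor is bounded, so stochastic Fubini gives

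$$
Y=\mathbf E_sY+\mathrm i\beta\int_s^t\!\!\int Y'(r,y)\,\xi(dr,dy).
$$

The BDG and Minkowski inequalities yield

$$
\|Y-\mathbf E_sY\|_p^2\lesssim\int_s^t\mathcal N(r)^2\,dr,\qquad \mathcal N(r)=\Big(\int\|Y'(r,y)\|_p^2\,dy\Big)^{1/2}. \tag{10}
$$

**Step 2: one charge.** Use Lemma 3(a), (9), and Young's inequality $L^2*L^1\subset L^2$ with $\|K_r(t_1)\|_{L^1}\lesssim1$. This gives

$$
|\mathbf E_sY_k|\lesssim\int_s^t(t-t_1)^{-\kappa}(t_1-s)^{-b}\,dt_1\lesssim|I|^{1-b-\kappa},
$$

$$
\mathcal N(r)\lesssim\int_r^t(t-t_1)^{-1/2-\kappa}(t_1-r)^{-b}\,dt_1\lesssim(t-r)^{1/2-b-\kappa}.
$$

Since $b+\kappa<1$, (10) gives $\|Y_k\|_p\lesssim|I|^{1-b-\kappa}$. We used only (9) and the fact that $\psi_k$ is bounded and $\mathcal F_s$-measurable. The argument also works with $0$ in place of $\kappa$.

**Step 3: two charges, martingale part.** Since $g_r=0$ when $t_1\le r$, two regions contribute to $Y'_{kl}(r,y)$.

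In the region $t_2<r<t_1$, we have $K_r(t_2)=0$, and $\Psi_l(z_2)$ is $\mathcal F_r$-measurable. This region contributes

$$
k\int_{r<t_1<t}f(z_1)\,K_r(t_1,x_1-y)\,\mathbf E_r\Psi_k(z_1)\,H_r(z_1)\,dz_1,
$$

where

$$
H_r(z_1)=\int_{s<t_2<r}G_\delta(x_1-x_2)\,\psi_{kl}\,\Psi_l(z_2)\,dz_2 .
$$

For fixed $r,z_1$, this is a one-charge integral on $[s,t_1]$ with coefficient $\psi_{kl}\mathbf 1_{t_2<r}$ and with $0$ in place of $\kappa$. So $\|H_r(z_1)\|_p\lesssim|I|^{1-b}$. As in Step 2, the contribution to $\mathcal N(r)$ is $\lesssim|I|^{1-b}(t-r)^{1/2-b-\kappa}$.

In the region $r<t_2<t_1$, we bound $|\mathbf E_r\Pi|$ by Lemma 3(a). At fixed times, the remaining spatial integral is at most a constant times $\int|f(z_1)|\,\chi(x_1-y)\,dx_1$, where

$$
\chi(x')=\int G_\delta(x'')\,\big|kK_r(t_1,x')+lK_r(t_2,x'-x'')\big|\,dx'' .
$$

We always have $\|\chi\|_{L^1}\lesssim1$. If $k+l=0$, items 1 and 4 of Lemma 4 give $\|\chi\|_{L^1}\lesssim(1+\tau/\delta)^{-1/3}$, since $d\le d^{2/3}$. By Young's inequality and (8), the contribution to $\mathcal N(r)$ is at most a constant times

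$$
\iint_{r<t_2<t_1<t}(t-t_1)^{-1/2-\kappa}\,\Gamma\,dt_2\,dt_1\lesssim(t-r)^{3/2-2b-\kappa}.
$$

Adding the two regions and using (10), we obtain $\|Y_{kl}-\mathbf E_sY_{kl}\|_p\lesssim|I|^{2-2b-\kappa}$.

**Step 4: two charges, conditional mean.** Now take $r=s$ in the definitions of $\tau$, $d$ and $\Gamma$.

Suppose first that $k+l\ne0$, or that $k+l=0$ and $j\ge1$. In the latter case $|\psi_{kl}|\lesssim d$ by item 2 of Lemma 4. In both cases, Lemma 3(a), item 4 of Lemma 4 and (8) give

$$
|\mathbf E_sY_{kl}|\lesssim\iint_{s<t_2<t_1<t}(t-t_1)^{-\kappa}\,\Gamma\,dt_2\,dt_1\lesssim|I|^{2-2b-\kappa}.
$$

If $k+l=0$ and $j=0$, we add the terms $(k,-k)$ and $(-k,k)$. They are complex conjugates, and $a_ka_{-k}\ge0$. By (5), the two factors $\psi\,\mathbf E_s\Pi$ add up to

$$
-2k\beta\,|\mathbf E_s\Pi|\,\sin\Big(k\beta\big[\mathbf E_s(X(z_1)-X(z_2))+\hat\phi(z_1)-\hat\phi(z_2)\big]\Big).
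$$

Use $|\sin(y+y')|\le(1\wedge|y|)^{2/3}+|y'|^{2/3}$ and items 2 and 3 of Lemma 4. The sine divided by $w$ then has $L^p(\Omega)$ norm $\lesssim t_2^{-1/3}d^{2/3}$. Moreover $t_2=s+\tau\ge t\tau/|I|$. Hence, by item 4 of Lemma 4 and (8),

$$
\big\|w^{-1}\mathbf E_s(Y_{k,-k}+Y_{-k,k})\big\|_p
\lesssim\Big(\frac{|I|}t\Big)^{1/3}\iint(t-t_1)^{-\kappa}\,\Gamma\,\tau^{-1/3}\,dt_2\,dt_1
\lesssim t^{-1/3}|I|^{2-2b-\kappa}.
$$

This proves both bounds.

**Step 5: convergence.** Each estimate above bounds the norm of a spatial integral by an integrable function of the time variables. These functions do not depend on $\varepsilon,x,\phi,\mathbf h$, so they also dominate the corresponding terms of $Y-\tilde Y$. We apply dominated convergence in $t_1,t_2$ and then in $r$. It suffices to show that, at fixed distinct times, the difference of the spatial integrals tends to zero uniformly in $x,\phi,\mathbf h$.

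At such times the factors $f$, $G_\delta$ and $\psi$ are bounded, and they are the same in $Y$ and $\tilde Y$. Outside the region $t_2<r<t_1$, the remaining factor is $\mathbf E_s\Pi$ or $g_r(y)\mathbf E_r\Pi$. This factor does not involve $x,\phi,\mathbf h$. By Lemma 3 and (4), it is bounded uniformly in $\varepsilon$ and in the space variables. Its difference with its tilde version tends to zero in $L^p(\Omega)$ for each value of the space variables. Bounded convergence on the torus gives the claim, and in particular settles the one-charge case.

In the region $t_2<r<t_1$, the remaining factor is $K_r(t_1,x_1-y)\,\mathbf E_r\Psi_k(z_1)\,H_r(z_1)$. The same argument applies, because $\|H_r(z_1)\|_p$ is bounded and the one-charge case gives $\|H_r(z_1)-\tilde H_r(z_1)\|_p\to0$ uniformly in $x_1,\phi,\mathbf h$. ∎

## 5. Proof of Theorem 2

### The mesh

To absorb the factor $t^{-1/3}$ we use the nested partitions

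$$
\mathcal I_n=\big\{[\,Ti^24^{-n},\,T(i+1)^24^{-n}\,]:0\le i<2^n\big\},\qquad n\ge0 .
$$

Throughout this section, $I=[s,t]$ belongs to $\mathcal I_n$, and its two children in $\mathcal I_{n+1}$ are $I_-=[s,m]$ and $I_+=[m,t]$. We abbreviate subscripts $I_\pm$ to $\pm$. Put

$$
\alpha=\tfrac13+\tfrac\kappa2\in\big(\tfrac13,\tfrac12\big),\qquad\omega=2^{-n\alpha}.
$$

We have $|I|\le2\sqrt{Tt}\,2^{-n}$ and $1-b-\kappa=\frac13+\kappa$. So the two bounds in Proposition 5 are $\lesssim2^{-n\kappa/2}\omega$ and $\lesssim2^{-n\kappa}\omega^2$ respectively.

For nonnegative random variables, write $Y\prec Y'$ if $Y\le\Lambda Y'$ for a random variable $\Lambda$ with $\|\Lambda\|_p\le C_p$ for every $p$. The variable $\Lambda$ may depend on $I,\varepsilon,\tilde\varepsilon$ and on arguments such as $\phi,\mathbf h$, but the constants $C_p$ may not. By Hölder's inequality, $\prec$ is transitive and respects sums and products. By Minkowski's inequality, if $Y_\lambda\prec Y'$ uniformly in $\lambda\in[0,1]$, then $\int_0^1Y_\lambda\,d\lambda\prec Y'$.

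By homogeneity in the $h_i$, Proposition 5 gives, for all $\mathcal F_s$-measurable $\phi,\mathbf h$ and $j\le3$,

$$
\|D^jA_I(\phi)\mathbf h\|\prec\omega\prod_i\|h_i\|,\qquad\|D^jB_I(\phi)\mathbf h\|\prec\omega^2w\prod_i\|h_i\|. \tag{11}
$$

There is also a deterministic $\mu=\mu(\varepsilon,\tilde\varepsilon)>0$, tending to zero as $\varepsilon,\tilde\varepsilon\to0$, such that

$$
\|D^j(A_I-\tilde A_I)(\phi)\mathbf h\|\prec\mu\,\omega\prod_i\|h_i\|,\qquad\|D^j(B_I-\tilde B_I)(\phi)\mathbf h\|\prec\mu\,\omega^2w\prod_i\|h_i\|. \tag{12}
$$

Indeed, divide the $L^p$ norms of the differences in Proposition 5 by $\omega$ and $\omega^2$ respectively, and let $\mu_p$ be their supremum over $I,j,\phi,\mathbf h$. The levels $n>n_0$ contribute $O(2^{-n_0\kappa/2})$, and only finitely many intervals remain. So $\mu_p$ is bounded and tends to zero. We may take $\mu=\varepsilon+\sum_{p\ge2}2^{-p}(\mu_p\wedge1)$.

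### A sewing lemma

**Lemma 6.** *Let $y$ be a continuous $C(\mathbb T^2)$-valued process, and let $\Theta$ be a positive nondecreasing random function on $[0,T]$. Let $R_I\in C(\mathbb T^2)$ be random, with $\max_{I\in\mathcal I_n}\|R_I\|=O(4^{-n})$, where this constant need not be uniform in $\varepsilon,\tilde\varepsilon$. Suppose that*

$$
\|y_t-P_{t-s}y_s-R_I\|\prec\omega\,\Theta(t),\qquad
\|R_I-P_{t-m}R_--R_+\|\prec\omega\|R_-\|+\omega^3\Theta(t).
$$

*Then there is a random integer $N\ge0$ with $2^N\prec1$ such that*

*(i) $\|R_I\|\le2^{-n}\Theta(t)$ for all $I\in\mathcal I_n$ with $n\ge N$;*

*(ii) $\sup_{r\in I}\|y_r\|\le\|y_s\|+\frac12\Theta(t)$ for all $I\in\mathcal I_N$.*

**Proof.** Fix $\gamma\in(\frac13,\alpha)$. Let $\Lambda_I$ be the larger of the two random factors in the hypotheses, and put

$$
M=1+\sup_n\max_{I\in\mathcal I_n}2^{-n(\alpha-\gamma)}\Lambda_I .
$$

For large $p$ we have $\mathbf EM^p\lesssim\sum_n2^n2^{-np(\alpha-\gamma)}<\infty$, so $M\prec1$. Moreover $\Lambda_I\omega\le M2^{-n\gamma}$ and $\Lambda_I\omega^3\le M2^{-3n\gamma}$.

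Let $c>0$ be a small constant depending only on $\gamma$, and let $N$ be the least integer with $M2^{-N(3\gamma-1)}\le c$. Then $2^N\prec1$. Since $3\gamma-1<\gamma$, we also have $M2^{-N\gamma}\le c$.

Put $x_n=\max_{I\in\mathcal I_n}\|R_I\|/\Theta(t)$. Since $P$ is a contraction and $\Theta$ is nondecreasing,

$$
x_n\le(2+c)\,x_{n+1}+M2^{-3n\gamma},\qquad n\ge N .
$$

For small $c$ we have $2+c<2^{3\gamma}<4$, so $(2+c)^ix_{n+i}\to0$ as $i\to\infty$. Iterating gives

$$
x_n\le C_\gamma M2^{-3n\gamma}\le C_\gamma c\,2^{-n},
$$

which proves (i).

The first hypothesis now gives $\|y_t-P_{t-s}y_s\|\le C'_\gamma c\,2^{-(n-N)\gamma}\Theta(t)$ for $n\ge N$. Let $I=[s,t]\in\mathcal I_N$ and let $r\in I$ be a mesh point. Then $[s,r]$ is a union of consecutive mesh intervals, at most one from each level $n\ge N$. Summing over these gives $\|y_r\|\le\|y_s\|+C''_\gamma c\,\Theta(t)$. Mesh points are dense, so (ii) follows. ∎

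### The remainder

Define

$$
R_I=v_t-P_{t-s}v_s-A_I(v_s)-B_I(v_s).
$$

For fixed $\varepsilon$, equation (2) gives $\|v_r-P_{r-s}v_s\|\le C_\varepsilon|I|$ on $I$. Since $F$ is Lipschitz, it follows that $\|R_I\|\le C'_\varepsilon|I|^2=O(4^{-n})$.

Write $v_m=U_0+U_1+U_2$, where

$$
U_0=P_{m-s}v_s,\qquad U_1=A_-(v_s),\qquad U_2=B_-(v_s)+R_- .
$$

Splitting the time integrals at $m$ gives

$$
\begin{aligned}
A_I(v_s)&=P_{t-m}A_-(v_s)+A_+(U_0),\\
B_I(v_s)&=P_{t-m}B_-(v_s)+B_+(U_0)+DA_+(U_0)U_1 .
\end{aligned}
$$

Therefore

$$
R_I-P_{t-m}R_--R_+=A_+(v_m)-A_+(U_0)-DA_+(U_0)U_1+B_+(v_m)-B_+(U_0).
$$

Add and subtract $A_+(U_0+U_1)$, and apply Taylor's formula. The right side becomes

$$
\begin{aligned}
\int_0^1\Big\{&DA_+(U_0+U_1+\lambda U_2)\,U_2+(1-\lambda)\,D^2A_+(U_0+\lambda U_1)(U_1,U_1)\\
&+DB_+\big(U_0+\lambda(U_1+U_2)\big)(U_1+U_2)\Big\}\,d\lambda .
\end{aligned}\tag{13}
$$

All the $U_i$ are $\mathcal F_m$-measurable, so (11) and (12) on $I_+$ apply to each term.

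### A global bound

Let $V=1+\sup_{t\le T}\|v_t\|$, which is finite for fixed $\varepsilon$. By (11),

$$
\|A_I(v_s)+B_I(v_s)\|\prec\omega V^{2/3},\qquad\|U_1\|\prec\omega,\qquad\|U_2\|\prec\omega^2V^{2/3}+\|R_-\|.
$$

Recall that $w=1$ for derivatives. So the norm of (13) is

$$
\prec\omega\|U_2\|+\omega^3+\omega^2(\omega+\|U_2\|)\prec\omega\|R_-\|+\omega^3V^{2/3}.
$$

Thus Lemma 6 applies with $y=v$ and $\Theta\equiv V^{2/3}$. Summing (ii) over the $2^N$ intervals of $\mathcal I_N$ gives $V\le1+2^NV^{2/3}$. Hence $V\le(1+2^N)^3\prec1$.

For $n\ge N$, (i) gives $\|R_I\|\le2^{-n}V\le\omega^2V$. For $n<N$ we have $1\le2^N\omega^2$, and $\|R_I\|\prec1$ by its definition. Altogether,

$$
V\prec1,\qquad\|R_I\|\prec\omega^2,\qquad\|U_i\|\prec\omega^i\quad(i=0,1,2). \tag{14}
$$

The same bounds hold for the tilde objects.

### Convergence

Let $y=v-\tilde v$ and $\Theta(t)=\mu+\sup_{r\le t}\|y_r\|$.

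Let $j\le2$, and let $\phi,\tilde\phi,\mathbf h$ be $\mathcal F_s$-measurable with $\|\phi\|,\|\tilde\phi\|\prec1$. By (12), the mean value theorem, and (11) with one more derivative,

$$
\begin{aligned}
\|D^jA_I(\phi)\mathbf h-D^j\tilde A_I(\tilde\phi)\mathbf h\|&\prec\omega\,\big(\mu+\|\phi-\tilde\phi\|\big)\prod_i\|h_i\|,\\
\|D^jB_I(\phi)\mathbf h-D^j\tilde B_I(\tilde\phi)\mathbf h\|&\prec\omega^2\big(\mu+\|\phi-\tilde\phi\|\big)\prod_i\|h_i\|.
\end{aligned}\tag{15}
$$

The case $j=0$ gives the first hypothesis of Lemma 6 for $y$ and $R_I-\tilde R_I$. Applied on $I_-$, it also gives

$$
\|U_i-\tilde U_i\|\prec\omega^i\,\Xi\quad(i=0,1,2),\qquad\text{where }\ \Xi=\Theta(t)+\omega^{-2}\|R_--\tilde R_-\|. \tag{16}
$$

Now subtract the tilde version of (13) from (13). By (11) and (14), each of the three terms has size $\prec\omega^3$. In each term, first replace the map and its base point by their tilde versions, using (15) on $I_+$. Then replace the directions one at a time, using (11). By (14) and (16), each replacement costs $\prec\omega^3\Xi$. The difference therefore has norm

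$$
\prec\omega^3\,\Xi=\omega\|R_--\tilde R_-\|+\omega^3\Theta(t).
$$

This is the second hypothesis of Lemma 6.

Conclusion (ii) gives $\Theta(t)\le\Theta(s)+\frac12\Theta(t)$, that is, $\Theta(t)\le2\Theta(s)$, for every $[s,t]\in\mathcal I_N$. Since $\Theta(0)=\mu$,

$$
\sup_{t\le T}\|v_t-\tilde v_t\|\le2^{2^N}\mu .
$$

The variables $N$ are tight because $2^N\prec1$, and $\mu\to0$. So the left side tends to zero in probability. By (14) it is bounded in every $L^p(\Omega)$, so it tends to zero in every $L^p(\Omega)$. This proves Theorem 2, and with it Theorem 1. ∎
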